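# Optimal differentiation of earthquake and explosion seismograms by local Hurst exponent analysis: a super-exponential error law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yulmetyev *et al.* observed that the local Hurst exponent of a seismogram falls to about 0.85 during a weak earthquake (EQ) and to about 0.1 during a technogenic explosion (TE). We determine how reliably any method can differentiate two such states. The record is modeled as a Gaussian fractional noise with unknown gain, bounded spectral distortion and unknown amplitude envelope. For every record length $n$ and every false alarm probability $2^{-n}\le\alpha\le1/2$, we find the logarithm of the minimax probability $\beta$ of missing a TE to within $O(n)$. An explicit rule attains the bound. If the Hurst exponents $H_1$ (EQ) and $H_0$ (TE) differ by more than $1/2$, and the envelope has smoothness $\gamma\ne1-H_1$, then

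$$\ln\frac1\beta=\Big(H_1-H_0-\frac12\Big)\,n\,\ln\min\Big\{\frac{n}{\ln(1/\alpha)},\;n^{\gamma/(1-H_1)}\Big\}+O(n).$$

At fixed $\alpha$ the error therefore decays faster than any exponential. Fixed-threshold criteria built on finitely many time correlations cannot achieve this. For pure fractional noises we also find the term linear in $n$.

## I. Introduction

An underground explosion and a weak earthquake can leave very similar seismograms. A monitoring station has to separate them from a short record, without knowing the strength of the source or the properties of the path. An occasional false alarm is tolerable, while a missed explosion is costly. The relevant quantity is thus the smallest probability of a miss at a prescribed probability of false alarm.

In paper [1] two criteria were proposed, one based on discrete memory functions and the other on the local Hurst exponent. They were supported by examples, and no error probabilities were obtained.

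Statistical discrimination of such series has been developed through spectral divergences [2,3], the shape of the time-varying variance [4] and wavelet spectra [5]. Recently a consistent classifier for locally stationary series with short memory was given in [6]. Limit theorems for estimators of the local Hurst exponent were proved in [7] and, with unknown time-varying amplitude, in [8].

The results closest to ours concern the decay of the errors. Large deviations of discriminant statistics for locally stationary Gaussian processes were studied in [9]. The optimal Stein, Chernoff and Hoeffding exponents for simple hypotheses were found in [10]. General forms of Stein's lemma and minimax versions appear in [11,12], where the explicit rate of [12] assumes spectra bounded above and below. Tests with exponential error bounds for long-memory spectra were constructed in [13]. The explicit rates in these papers have the form $e^{-cn}$.

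The situation reported in [1] has two features that change this picture. First, the Hurst exponents differ by more than $1/2$. The ratio of the spectra is then not integrable, and the usual formula for the Stein exponent gives infinity. Second, the amplitude varies strongly inside the record, and a rough envelope can imitate long-range memory.

In this paper we solve the minimax problem with both features present. The optimal error is of the form $e^{-cn\ln n}$. We find the constant $c$, its dependence on the false alarm probability and on the envelope, and a rule that attains it. To our knowledge this law is new even for a constant envelope. The speed $n\ln n$ is known in a different problem, the persistence of Gaussian sequences whose spectrum vanishes at zero frequency [14,15]. Our results are theorems about the model below, and no data are analyzed.

Section II gives the model and two auxiliary estimates, and Section III constructs the rule. Section IV contains the main theorem and its proof. Particular regimes and a comparison with earlier criteria are treated in Section V. Section VI concludes.

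## II. The stochastic description of discrete seismic records

**The model.** Fractional Gaussian noise with Hurst exponent $H$ has the time correlation function

$$r_H(k)=\tfrac12\big(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H}\big).$$

Its sums over consecutive blocks of length $h$ have the law of the same noise multiplied by $h^H$. This is the scaling used in [1] to define the local exponent.

Let $\Gamma_H$ be its $n\times n$ covariance matrix and $f_H$ its spectral density with respect to $d\lambda/2\pi$ on $[-\pi,\pi]$. Put $v_H=\exp\int\ln f_H\,d\lambda/2\pi$. We use the standard facts [16,17]

$$c|\lambda|^{1-2H}\le f_H(\lambda)\le C|\lambda|^{1-2H},\qquad v_H^n\le\det\Gamma_H\le1,\qquad(\det\Gamma_H)^{1/n}\to v_H. \tag{1}$$

The constants are uniform for $H$ in compact subsets of $(0,1)$.

Fix

$$0<H_-\le H_0<\tfrac12<H_1\le H_+<1,\qquad K\ge1,\qquad A>1,\qquad0<\gamma<\tfrac12 .$$

The record in the window under study is

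$$x_t=s\,\sigma_t\,y_t,\qquad t=1,\dots,n. \tag{2}$$

The gain $s>0$ is arbitrary. The vector $y$ is centered Gaussian, and its covariance satisfies

$$K^{-1}\Gamma_H\le\Sigma\le K\Gamma_H \tag{3}$$

in the sense of quadratic forms. Here $H\in[H_1,H_+]$ for an EQ and $H\in[H_-,H_0]$ for a TE. Condition (3) admits every path or site filter with power gain between $K^{-1}$ and $K$. It does not require stationarity.

For $\nu\ge0$, the envelope $\sigma$ is any element of the set $S(\nu)$ defined by

$$A^{-1}\le\sigma_t\le A,\qquad\frac1n\sum_{t=1}^{n-k}(\sigma_{t+k}-\sigma_t)^2\le\nu^2k^{2\gamma}\quad(1\le k<n). \tag{4}$$

A $\gamma$-Hölder function of $t/n$ corresponds to $\nu=Ln^{-\gamma}$. So does an envelope of total variation $T$, for every $\gamma<1/2$, because the sum in (4) is then at most $ATk$. Abrupt onsets are therefore allowed.

The quantities $s,\sigma,\Sigma,H$ are unknown. A rule, possibly randomized, has *level* $\alpha$ if it reports TE with probability at most $\alpha$ under every EQ law. We study

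$$\beta_n(\alpha,\nu)=\inf_{\text{rules of level }\alpha}\ \sup_{\text{TE laws}}\ \mathbb P(\text{the rule reports EQ}).$$

Put

$$a=1-H_1,\qquad d=\tfrac12-H_0,\qquad\kappa=d-a=H_1-H_0-\tfrac12 .$$

Below, $c$ and $C$ denote positive constants depending only on $H_\pm,H_0,H_1,K,A,\gamma$. The sign $\asymp$ means equality up to such factors. For $z\in\mathbb R^p$, $|z|$ is the Euclidean norm, $\|z\|=|z|/\sqrt p$ and $\|z\|_1=p^{-1}\sum|z_t|$. Note that

$$\operatorname{vol}\{z\in\mathbb R^p:\|z\|_1\le\rho\}=(2p\rho)^p/p!\le(2e\rho)^p. \tag{5}$$

**The projection operators.** The letters $g,h,\ell,N$ always denote powers of two, and sums over them run over $1,2,4,\dots$.

On $\mathbb R^N$, let $E_h$ replace a vector by its averages over consecutive blocks of length $h$. Put $D_h=E_h-E_{2h}$ for $h<N$, and $D_N=E_N$. The $D_h$ are mutually orthogonal projectors whose sum is the identity. For $h<N$, the range of $D_h$ is spanned by the Haar vectors $\chi_I$. Here $I$ is a block of length $2h$, and $\chi_I$ equals $+1$ on its left half, $-1$ on its right half and $0$ elsewhere.

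Parseval's identity on each block gives, for pointwise products,

$$E_h(uz)=(E_hu)(E_hz)+\sum_{g<h}E_h\big[(D_gu)(D_gz)\big]. \tag{6}$$

**The quadratic form of an explosion.** For $z\in\mathbb R^n$ put $Q_n(z)=n^{-1}z^{\mathsf T}\Gamma_{H_0}^{-1}z$. Since $nQ_n(z)=\max_u(2u\cdot z-u^{\mathsf T}\Gamma_{H_0}u)$, any $p$ consecutive coordinates $z'$ of $z$ satisfy

$$pQ_p(z')\le nQ_n(z). \tag{7}$$

The next statement is a discrete form of the classical Haar description of fractional Sobolev norms.

**Lemma 1.** *For $z\in\mathbb R^N$,*

$$Q_N(z)\asymp\sum_{h\le N}h^{2d}\|D_hz\|^2\asymp\sum_{h\le N}h^{2d}\|E_hz\|^2 .$$

*Proof.* The second relation follows from $\|E_hz\|^2=\sum_{g\ge h}\|D_gz\|^2$ and $d>0$. By inversion of matrices, the first is equivalent to

$$u^{\mathsf T}\Gamma_{H_0}u\asymp\sum_hh^{-2d}|D_hu|^2. \tag{8}$$

Extend $u$ by zero to $\mathbb Z$ and put $\omega_k(u)^2=\sum_t(u_{t+k}-u_t)^2$. For $k\ge1$ we have $-r_{H_0}(k)\asymp k^{-1-2d}$, and $\sum_{k\ge1}r_{H_0}(k)=-1/2$. Hence

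$$u^{\mathsf T}\Gamma_{H_0}u=\sum_{k\ge1}|r_{H_0}(k)|\,\omega_k(u)^2\asymp\sum_{k\ge1}k^{-1-2d}\omega_k(u)^2. \tag{9}$$

For $h<N$, writing the variance within each block as a sum over pairs gives

$$|D_hu|^2\le|u-E_{2h}u|^2\le h^{-1}\sum_{k<2h}\omega_k(u)^2.$$

The same bound on $|D_hu|^2$ holds for $h=N$, because $\omega_k(u)^2=2|u|^2$ when $k\ge N$. Multiplying by $h^{-2d}$ and summing over $h$ proves the lower bound in (8).

Since $D_hu$ is constant on blocks of length $h$, we have $\omega_k(D_hu)\le2\min\{1,\sqrt{k/h}\}\,|D_hu|$. Grouping the terms $g\le k<2g$ in (9) gives

$$u^{\mathsf T}\Gamma_{H_0}u\le C\sum_g\Big[\sum_h\min\{(h/g)^d,(g/h)^{1/2-d}\}\;h^{-d}|D_hu|\Big]^2 .$$

The kernel has bounded row and column sums, because $0<d<1/2$. The Cauchy–Schwarz inequality now gives the upper bound in (8). ∎

**The fluctuations of an earthquake.** When $\Sigma=\Gamma_{H_1}$, self-similarity gives

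$$\mathbb E\|D_hy\|^2\le\mathbb E\|E_hy\|^2=h^{-2a},\qquad\mathbb E|\chi_I\cdot y|=c_*h^{H_1}\quad(|I|=2h), \tag{10}$$

with a constant $c_*>0$.

**Lemma 2.** *Let $y\in\mathbb R^N$ satisfy (3) with $H\in[H_1,H_+]$, and let $h<N$. The covariance matrix of $(\chi_I\cdot y)_{|I|=2h}$ has norm at most $Ch^{2H}$. Moreover, for suitable constants $c_1,C_1$,*

$$\mathbb P\big(\|D_hy\|>C_1h^{H-1}\big)\le e^{-N/h},\qquad\mathbb P\big(\|E_hy\|_1<c_1h^{H-1}\big)\le e^{-N/h}. \tag{11}$$

*Proof.* If $\Sigma=\Gamma_H$, the variables $h^{-H}\chi_I\cdot y$ have the law of a subsequence of the differenced noise. Its spectral density $|1-e^{i\lambda}|^2f_H$ is bounded. Together with (3), this proves the first assertion.

Consequently $\|D_hy\|^2$ is stochastically dominated by $Ch^{2H-2}\chi^2_p/p$, where $\chi_p^2$ is a chi-square variable with $p=N/2h$ degrees of freedom. Its tail bound gives the first inequality in (11).

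The density $f_H$ is bounded below, so the covariance of the $N/h$ block averages is at least $ch^{2H-2}$ times the identity. Their joint density is therefore at most $(Ch^{1-H})^{N/h}$. Now (5) gives the second inequality. ∎

## III. Local Hurst analysis with an unknown envelope

**The corrected scaling ratio.** For a stationary fractional noise, $\|E_hx\|_1/\|x\|_1$ is of order $h^{H-1}$. This underlies the absolute moment method of estimating $H$ [18]. An envelope can inflate the ratio, so we use its smallest value over envelope corrections.

Let $N$ be the power of two in $(n/2,n]$. Consider two windows, formed by the first $N$ and the last $N$ points of the record. In each window define

$$R_h(x)=\min_{w\in S(A^2\nu)}\frac{\|E_h(wx)\|_1}{\|x\|_1}. \tag{12}$$

This is a convex minimization. The set $S(A^2\nu)$ contains $1/\sigma$ for every $\sigma\in S(\nu)$.

**The memory horizon.** Put $m=\log_2(1/\alpha)$ and

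$$G(\ell)=\sum_{h<\ell}h^\gamma(\ell/h)^a,\qquad V(\ell)=\sum_{h\le\ell}h^{2\kappa}.$$

Then $G(1)=0$, $G(2\ell)\ge2^aG(\ell)$ and $V(2\ell)\le CV(\ell)$. For $1\le m\le n$, let $\ell_*$ be the largest power of two such that

$$\ell_*\le n/m\qquad\text{and}\qquad\nu G(\ell_*)\le1. \tag{13}$$

The first condition leaves enough blocks to control false alarms. The second keeps the effect of the envelope on block averages within the order of the EQ signal.

**The rule.** Let $M\ge8$ be a large power of two and $c_0$ a small positive number. Both are chosen in the proof and depend only on $H_1,H_+,K,A$. Report EQ if

$$R_h(x)\ge c_0h^{H_1-1}\quad\text{for all }h\le\ell_*/M\text{ in both windows}, \tag{14}$$

and report TE otherwise. The rule does not use the Hurst exponent of the explosion.

## IV. Minimax analysis of earthquake and explosion differentiation

**Theorem 1.** *For all $n\ge1$, $2^{-n}\le\alpha\le1/2$ and $\nu\ge0$,*

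$$\Big(\frac{c}{V(\ell_*)}\Big)^{n/2}\le\beta_n(\alpha,\nu)\le\Big(\frac{C}{V(\ell_*)}\Big)^{n/2}. \tag{15}$$

*Rule (14) has level $\alpha$ and attains the upper bound.*

We first treat the two errors of the rule and then prove the lower bound. If $\ell_*<M$, the rule always reports EQ and $V(\ell_*)\le C$, so the upper bound is trivial. In the next two steps we assume $\ell_0=\ell_*/M\ge1$.

**The probability of a false alarm.** Let the record be an EQ with exponent $H$, and put $b=1-H\le a$. Consider the event that

$$\|D_hy\|\le C_1h^{-b},\qquad\|E_hy\|_1\ge c_1h^{-b} \tag{16}$$

for all $h\le\ell_0$ in both windows. Since $N/\ell_0\ge Mm/2\ge4m$, Lemma 2 shows that it fails with probability at most

$$4\sum_{h\le\ell_0}e^{-N/h}\le8e^{-4m}\le\alpha.$$

It remains to show that (16) implies (14).

Take any $w\in S(A^2\nu)$ and put $u=w\sigma$. Then $u\ge A^{-2}$, and $u$ satisfies the increment bound in (4) with $2A^3\nu$ in place of $\nu$. On a block of length $2g$, the vector $D_gu$ equals, up to sign, half the average of $u_t-u_{t+g}$ over the left half. Thus $\|D_gu\|\le2A^3\nu g^\gamma$.

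By (6) and the Cauchy–Schwarz inequality,

$$\|E_h(uy)\|_1\ge A^{-2}\|E_hy\|_1-2A^3C_1\nu\sum_{g<h}g^{\gamma-b}.$$

For $h\le\ell_0$ we have

$$\nu\sum_{g<h}g^{\gamma-b}\le\nu G(h)h^{-b}\le M^{-a}h^{-b}.$$

Choose $M$ so that $4A^5C_1M^{-a}\le c_1$. Then $\|E_h(uy)\|_1\ge\|E_hy\|_1/(2A^2)$, simultaneously for all $w$.

For the denominator of (12) we use

$$\|y\|_1\le\|E_hy\|_1+\sum_{g<h}\|D_gy\|\le\|E_hy\|_1+C_2,$$

where $C_2=C_1\sum_gg^{H_+-1}<\infty$. Therefore

$$R_h(x)\ge\frac{\|E_hy\|_1}{2A^3(\|E_hy\|_1+C_2)}\ge\frac{c_1h^{-b}}{2A^3(c_1+C_2)}.$$

Since $h^{-b}\ge h^{-a}$, this is (14) with $c_0=c_1/[2A^3(c_1+C_2)]$.

**The probability of a missed explosion.** Let the record be a TE that satisfies (14). Taking $w=1/\sigma$ in (12) gives, in each window,

$$\|E_hy\|\ge\|E_hy\|_1\ge c_0A^{-1}h^{-a}\|y\|_1,\qquad h\le\ell_0.$$

By Lemma 1, $Q_N(y)\ge cV(\ell_0)\|y\|_1^2$ in each window. One of the windows carries at least half of $\sum_{t\le n}|y_t|$. Also $\Sigma\le C\Gamma_{H_0}$ by (1) and (3). Using (7) and $V(\ell_0)\asymp V(\ell_*)$, we find that the whole vector $y$ lies in the cone

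$$\mathcal C=\{y\in\mathbb R^n:\ y^{\mathsf T}\Sigma^{-1}y\ge c\,nV(\ell_*)\|y\|_1^2\}.$$

Let $\mathcal E=\{y:y^{\mathsf T}\Sigma^{-1}y\le n\}$. The direction of $\Sigma^{-1/2}y$ is uniformly distributed, so

$$\mathbb P(y\in\mathcal C)=\operatorname{vol}(\mathcal C\cap\mathcal E)/\operatorname{vol}\mathcal E.$$

The denominator is at least $2^n(\det\Sigma)^{1/2}\ge c^n$. On $\mathcal C\cap\mathcal E$ we have $\|y\|_1\le CV(\ell_*)^{-1/2}$. Formula (5) now proves the upper bound in (15).

**A bound valid for every rule.** Let $\mathbb P_1$ be the EQ law with $s=1$, $\sigma\equiv1$ and $\Sigma=\Gamma_{H_1}$.

**Lemma 3.** *Let $\alpha\ge2^{-n}$ and $J>0$, and let $\mathcal F\subset S(\nu)$ have at most $4^n$ elements. Suppose that*

$$\Omega=\Big\{x:\min_{\sigma\in\mathcal F}Q_n(x/\sigma)\le J\Big\}$$

*satisfies $\mathbb P_1(\Omega)\ge3\alpha/2$. Then $\beta_n(\alpha,\nu)\ge(c/J)^{n/2}$.*

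*Proof.* Let $\varphi(x)$ be the probability that a rule of level $\alpha$ reports EQ. Then $\int_\Omega\varphi\,d\mathbb P_1\ge\alpha/2\ge4^{-n}$. By (1), the density of $\mathbb P_1$ is at most $C^n$. Hence $\int_\Omega\varphi\,dx\ge c^n$.

Consider the TE laws with $\Sigma=\Gamma_{H_0}$, $s=\sqrt J$ and $\sigma\in\mathcal F$. At each point of $\Omega$, one of their densities is at least $(2\pi eA^2J)^{-n/2}$. The sum of their miss probabilities is therefore at least $c^nJ^{-n/2}$. Dividing by $4^n$ proves the lemma. ∎

We verify the hypothesis with $J=CV(\ell_*)$. The length $2\ell_*$ violates one of the conditions (13), which gives two cases.

For the rest of this section, $N$ is the power of two in $[n,2n)$, and $x$ is extended to a fractional noise of length $N$ with exponent $H_1$. By (7), it suffices to bound $Q_N$.

**The limit imposed by false alarms.** Suppose that $2\ell_*>n/m$. Take $\mathcal F=\{1\}$ and $\ell=32\ell_*$, so that $N/\ell<m/8$. By (10), the quantity

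$$F=\sum_{h\le\min(\ell,N)}h^{2d}\|D_hx\|^2$$

has mean at most $V(\ell)$. If $\ell\ge N$, Markov's inequality and Lemma 1 give $Q_N(x)\le CV(\ell_*)$ with probability at least $3/4\ge3\alpha/2$, as required.

Now let $\ell<N$, so that $m>8$. We use Šidák's inequality [19]: for jointly Gaussian centered variables,

$$\mathbb P(|\xi_1|\le t_1,\dots,|\xi_k|\le t_k)\ge\mathbb P(|\xi_1|\le t_1)\,\mathbb P(|\xi_2|\le t_2,\dots,|\xi_k|\le t_k).$$

Let $\mathcal B$ be the event that, for all $\ell<h\le N$, each coefficient of $D_hx$ in the Haar basis has modulus at most $\ell/h$ times its standard deviation. For $h=N$ the coefficient is that of the constant vector.

There are at most $N/h$ such conditions at scale $h$, and each has probability at least $\ell/2h$. Hence

$$\mathbb P_1(\mathcal B)\ge\prod_{h>\ell}(\ell/2h)^{N/h}=2^{-3N/\ell}\ge2^{-m/2}\ge2\alpha .$$

On $\mathcal B$, since $\kappa<1/2$,

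$$\sum_{h>\ell}h^{2d}\|D_hx\|^2\le\sum_{h>\ell}h^{2\kappa}(\ell/h)^2\le C\ell^{2\kappa}.$$

Šidák's inequality also shows that conditioning on $\mathcal B$ stochastically decreases the modulus of every linear functional of $x$. Thus $\mathbb E(F\mid\mathcal B)\le V(\ell)$. By Markov's inequality and Lemma 1, $Q_N(x)\le CV(\ell_*)$ with probability at least $\frac34\mathbb P_1(\mathcal B)\ge3\alpha/2$.

**The limit imposed by the envelope.** Suppose instead that $\ell=2\ell_*\le n/m$, so that $\nu G(\ell)>1$. We construct an envelope that removes the memory of an EQ record at scales above $\ell$.

Put $\eta=\delta/G(\ell)\le\delta\nu$, with a small constant $\delta\le1/2$. Consider all vectors

$$w=1+\eta\sum_{h<\ell}h^\gamma\sum_{|I|=2h}(\pm\chi_I), \tag{17}$$

with arbitrary signs. There are at most $2^N\le4^n$ of them, and $|w_t-1|\le\eta G(\ell)=\delta$. Each inner sum has modulus one and is constant on blocks of length $h$. Since $0<\gamma<1/2$,

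$$\Big[\frac1n\sum_{t\le n-k}(w_{t+k}-w_t)^2\Big]^{1/2}\le C\eta\sum_hh^\gamma\min\{1,\sqrt{k/h}\}\le C\delta\nu k^\gamma .$$

We can therefore fix $\delta$ so that $\sigma=1/w$, restricted to $n$ points, always belongs to $S(\nu)$. These envelopes form $\mathcal F$.

Next we choose the signs as functions of $x$. This is permitted, because Lemma 3 involves a minimum over $\mathcal F$. For the $i$th block of length $\ell$, let $X_i$ be the sum of the $x_t$ in the block, and put

$$U_i=\eta\sum_{h<\ell}h^\gamma\sum_{|I|=2h,\ I\subset\text{block }i}|\chi_I\cdot x| .$$

Set $Y_0=0$ and $\operatorname{sgn}0=1$. Going through the blocks in order, give each $\chi_I$ in block $i$ the sign $-\operatorname{sgn}(Y_{i-1})\operatorname{sgn}(\chi_I\cdot x)$. The partial sums $Y_i=\sum_{t\le i\ell}w_tx_t$ then obey

$$Y_i=Y_{i-1}+X_i-\operatorname{sgn}(Y_{i-1})\,U_i .$$

The envelope thus acts as a restoring force. We claim that

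$$\mathbb EY_i^2\le C\ell^{2H_1}\quad\text{for all }i. \tag{18}$$

We use the last-crossing argument familiar from queueing theory [20]. Let $j\le i$ be the last index with $\operatorname{sgn}Y_j\ne\operatorname{sgn}Y_{j-1}$. If there is none, put $j=0$, with $X_0=U_0=0$. Then $|Y_j|\le|X_j|+U_j$, and the sign is constant from $j$ to $i$. Consequently $|Y_i|\le\max_{0\le j\le i}Z_{ij}$, where

$$Z_{ij}=|X_j|+U_j+\Big|\sum_{k=j+1}^iX_k\Big|-\sum_{k=j+1}^iU_k .$$

By (10), for $k\ge1$,

$$\mathbb EU_k=\tfrac12c_*\eta\,\ell\sum_{h<\ell}h^{\gamma-a}=\mu\ell^{H_1},\qquad\mu=\tfrac12c_*\delta .$$

Write $x=\Gamma_{H_1}^{1/2}\zeta$ with $\zeta$ standard Gaussian. By the covariance bound of Lemma 2, a sum of $r$ consecutive $U_k$ is a Lipschitz function of $\zeta$ with constant at most

$$C\eta\sum_{h<\ell}h^{\gamma+H_1}\sqrt{r\ell/h}\le C\eta\sqrt r\,\ell\sum_{h<\ell}h^{\gamma-a}\le C\sqrt r\,\ell^{H_1}.$$

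A sum of $r$ consecutive $X_k$ is Gaussian with standard deviation $(r\ell)^{H_1}$. Hence, with $r=i-j$, the variable $\ell^{-H_1}Z_{ij}$ has mean at most $C(r+1)^{H_1}-\mu r$ and Lipschitz constant at most $C(r+1)^{H_1}$.

A function of $\zeta$ with Lipschitz constant $\Lambda$ exceeds its mean by $t$ with probability at most $e^{-t^2/2\Lambda^2}$ [21]. Integrating this tail gives

$$\mathbb E\max(Z_{ij},0)^2\le C\ell^{2H_1}(r+1)^{2H_1}\exp(-cr^{2-2H_1}).$$

The right side is summable in $r$, because $H_1<1$. This proves (18).

It remains to bound $Q_N(wx)$. For $h\ge\ell$, each block average of $wx$ is a difference of two $Y_i$ divided by $h$. Thus

$$\mathbb E\|E_h(wx)\|^2\le C\ell^{2H_1}h^{-2}.$$

For $h<\ell$ we use (6) and (10). Every coordinate of $D_gw$ with $g<\ell$ has modulus $\eta g^\gamma$, whatever the signs. Therefore

$$\big(\mathbb E\|E_h(wx)\|^2\big)^{1/2}\le2h^{-a}+\eta\sum_{g<h}g^{\gamma-a}=[2+\eta G(h)]\,h^{-a}\le3h^{-a}.$$

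Lemma 1 now yields

$$\mathbb EQ_N(wx)\le C\sum_{h<\ell}h^{2\kappa}+C\ell^{2H_1}\sum_{h\ge\ell}h^{2d-2}\le CV(\ell_*).$$

By Markov's inequality, the set $\Omega$ of Lemma 3 with $J=CV(\ell_*)$ has probability at least $3/4\ge3\alpha/2$. This completes the proof of Theorem 1. ∎

## V. Error calculations for particular seismic states

**The regimes of differentiation.** For $\ell\ge2$ we have $G(\ell)\asymp\ell^{\max(a,\gamma)}$ if $\gamma\ne a$, and $G(\ell)\asymp\ell^a\ln\ell$ if $\gamma=a$. Thus, for $\kappa>0$, $\gamma\ne a$ and $\nu\le1$, Theorem 1 reads

$$\ln\frac1{\beta_n(\alpha,\nu)}=\kappa\,n\ln\min\Big\{\frac n{\ln(1/\alpha)},\ \nu^{-1/\max(a,\gamma)}\Big\}+O(n), \tag{19}$$

uniformly in $\alpha$ and $\nu$.

Taking $\nu=Ln^{-\gamma}$ with fixed $L>0$ gives the formula in the abstract. For such envelopes and fixed $\alpha$, the complete list of regimes is as follows.

| $H_1-H_0$ | Envelope | $\ln(1/\beta_n)$ |
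|---|---|---|
| $<1/2$ | any $\gamma$ | $O(n)$ |
| $=1/2$ | any $\gamma$ | $\frac12n\ln\ln n+O(n)$ |
| $>1/2$ | $\gamma<1-H_1$ | $(\kappa\gamma/a)\,n\ln n+O(n)$ |
| $>1/2$ | $\gamma=1-H_1$ | $\kappa n\ln n-(\kappa/a)\,n\ln\ln n+O(n)$ |
| $>1/2$ | $\gamma>1-H_1$ | $\kappa n\ln n+O(n)$ |

The condition $\gamma+H_1>1$ in the last line is Young's condition [22] for integrating the envelope against the cumulative EQ signal. When it holds, ignorance of the envelope costs only a factor $e^{O(n)}$. Envelopes of bounded variation fall in this regime, since for them $\gamma$ can be chosen in $(a,1/2)$.

The values $H_1=0.85$ and $H_0=0.1$ of [1] give $\kappa=1/4$ and $a=0.15$. Hence $\beta_n=n^{-n/4}e^{O(n)}$ for every $\gamma>0.15$.

Theorem 1 with $\alpha=2^{-n}$ also shows that the two errors cannot both be super-exponentially small.

**The linear term.** Consider two pure fractional noises with unknown gain, that is, $K=1$, $\nu=0$, $H_-=H_0$ and $H_+=H_1$. Let $B$ be a fractional Brownian motion on $[0,1]$ with exponent $H_1$. Let $\mathcal H$ be the reproducing kernel Hilbert space of fractional Brownian motion on $[0,1]$ with exponent $H_0$. Both motions have unit variance at time one.

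**Theorem 2.** *Let $\kappa>0$ and fix $\alpha\in(0,1)$. Then $Z=\|B\|_{\mathcal H}^2$ is finite almost surely, there is a unique $q_\alpha$ with $\mathbb P(Z\le q_\alpha)=\alpha$, and*

$$\ln\frac1{\beta_n(\alpha,0)}=\kappa n\ln n+\frac n2\ln\frac{q_\alpha v_{H_0}}{v_{H_1}}+o(n). \tag{20}$$

In the classical Stein lemma the coefficient of $n$ does not depend on $\alpha$. Here it does.

*Proof.* Realize $\mathbb P_1$ by $x_t=n^{H_1}[B(t/n)-B((t-1)/n)]$. By self-similarity, $Z_n=n^{-2\kappa}Q_n(x)$ is the least squared norm of an element of $\mathcal H$ that agrees with $B$ at the points $t/n$.

Along powers of two $Z_n$ increases, and its mean is bounded by Lemma 1 and (10). The minimal interpolants along this subsequence are therefore almost surely bounded in $\mathcal H$. A weak limit point agrees with $B$ at the dyadic rationals, and hence everywhere by continuity. Thus $B\in\mathcal H$.

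For every $n$, the minimal interpolant is the orthogonal projection of $B$ on the span of the kernel functions at the points $t/n$. These projections converge strongly to the identity, because the kernel functions are norm continuous and span a dense subspace. Hence $Z_n\to Z$ almost surely, and $B$ is a centered Gaussian element of $\mathcal H$.

It follows that $Z$ has the law of $\sum_j\mu_j\zeta_j^2$, with independent standard Gaussian $\zeta_j$, $\mu_j\ge0$ and $0<\sum\mu_j<\infty$. Its distribution function is continuous and strictly increasing on $(0,\infty)$.

The problem is invariant under $x\mapsto sx$, $s>0$. By the Hunt–Stein theorem for this commutative group [23], the minimax error is attained among rules that depend only on the direction $e=x/|x|$. Under covariance $\Gamma$, the direction has density $(\det\Gamma)^{-1/2}(e^{\mathsf T}\Gamma^{-1}e)^{-n/2}$ with respect to the uniform law. The likelihood ratio of EQ to TE is therefore

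$$\mathcal L_n=\Big(\frac{\det\Gamma_{H_0}}{\det\Gamma_{H_1}}\Big)^{1/2}\Big(\frac{Q_n(x)}{n^{-1}x^{\mathsf T}\Gamma_{H_1}^{-1}x}\Big)^{n/2}.$$

Under $\mathbb P_1$ the last denominator has the law $\chi_n^2/n$ and tends to one. By (1),

$$T_n=\frac2n\ln\mathcal L_n-2\kappa\ln n\ \longrightarrow\ \ln(Zv_{H_0}/v_{H_1})\quad\text{in law}.$$

Put $t_\alpha=\ln(q_\alpha v_{H_0}/v_{H_1})$ and fix $\epsilon>0$. The rule that reports EQ when $T_n>t_\alpha-\epsilon$ has level $\alpha$ for large $n$. By a change of measure, its miss probability is at most $n^{-\kappa n}e^{-n(t_\alpha-\epsilon)/2}$.

Conversely, take any invariant rule of level $\alpha$. For large $n$, the event that it reports EQ and $T_n\le t_\alpha+\epsilon$ has $\mathbb P_1$-probability at least some $c_\epsilon>0$. Its miss probability is thus at least $c_\epsilon n^{-\kappa n}e^{-n(t_\alpha+\epsilon)/2}$. Letting $\epsilon\to0$ proves (20). ∎

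**Comparison with finite-memory criteria.** The super-exponential rate is lost by any rule that accepts a short-memory imitation of an EQ.

**Proposition 3.** *Fix a centered stationary Gaussian process whose spectral density is bounded above and below by positive constants. Suppose that a sequence of rules reports EQ for this process with probability at least $1/2$. Then its miss probability for the fractional noise with exponent $H_0$ is at least $e^{-C'n}$, with $C'$ independent of $n$.*

*Proof.* Lemma 1 and (7), applied to white noise, give

$$\operatorname{tr}\Gamma_{H_0}^{-1}\le Cn\sum_hh^{2d-1}\le Cn.$$

Let $\Sigma'$ be the covariance of the fixed process. Its Kullback–Leibler divergence from the TE law is

$$\mathcal D=\tfrac12\big[\operatorname{tr}(\Gamma_{H_0}^{-1}\Sigma')-n+\ln\det\Gamma_{H_0}-\ln\det\Sigma'\big]=O(n).$$

If $\beta$ is the miss probability, the data processing inequality gives $\frac12\ln(1/\beta)\le\mathcal D+\ln2$. ∎

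For each $p$, the Yule–Walker equations give an autoregressive process of this kind whose first $p$ correlations equal those of the EQ noise. Suppose that a statistic converges, for ergodic records, to a function of these correlations. Suppose also that it is compared with a fixed threshold which leaves the EQ value strictly on the EQ side. The resulting rule reports EQ for the autoregressive process with probability tending to one, so its miss probability decays at most exponentially.

This applies to any finite set of the kinetic parameters $\lambda_i,\Lambda_i$ of [1]. It also applies to Hurst estimators formed from ratios of quadratic variations at fixed lags, such as the log-ratio estimator of [8] on a single window. We make no such claim for the zero-frequency non-Markovity parameter of [1], which involves all lags.

## VI. Conclusion

We have turned the empirical Hurst criterion of [1] into an optimal error law. Theorem 1 holds for every record length and gives matching upper and lower bounds under unknown gain, spectral distortion and envelope.

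The law has two thresholds. The first, $H_1-H_0=1/2$, marks the onset of super-exponential reliability. The second, $\gamma+H_1=1$, marks the roughness at which an envelope begins to disguise an explosion as an earthquake. The corrected scaling ratio (12), examined up to the memory horizon (13), attains the bound in every regime.

The results have definite limits. The constants in (15) are not optimized, so they give no numerical guarantee for a particular short window. The baseline of the record is assumed known. Additive white noise of fixed relative power fills the spectral zero of the TE and restores exponential decay, so the law concerns windows on which (3) is an adequate description. Its adequacy for a given station has to be checked on data. Forecasting of strong earthquakes is not addressed here.
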